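\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
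\DeclareMathOperator{\ex}{ex}

\title{Which cliques are rare in $C_{2k+1}$-free graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $n$-vertex graph with no cycle of length $2k+1$ contains $O(n^{1+1/k})$ copies of $K_r$ for each $r\ge 3$. For which $r$ is this bound tight? We show that the number of copies is $o(n^{1+1/k})$ whenever $r\ge k+2$, extending a result known for $k=2$. The range of $r$ is best possible for $k=2,3,5$ and, if Erd\H{o}s's girth conjecture holds, for every $k$. The main tool is a one-sided sparse counting lemma that tolerates dense spots. It also gives a Roth-type theorem for $B_k$-sets and a Ruzsa--Szemer\'edi theorem for hypergraphs of any even girth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Forbidding an odd cycle does little to limit the number of edges in a graph, since the graph may be complete bipartite. It does, however, severely limit the number of cliques. Let $\ex(n,K_r,C_{2k+1})$ be the maximum number of copies of $K_r$ in an $n$-vertex $C_{2k+1}$-free graph. Throughout, $k$ and $r$ are fixed and $n$ tends to infinity.

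The study of this function began with Bollob\'as and Gy\H{o}ri~\cite{BG08}, who showed that $\ex(n,K_3,C_5)=\Theta(n^{3/2})$. Gy\H{o}ri and Li~\cite{GL12} proved that $\ex(n,K_3,C_{2k+1})=O(n^{1+1/k})$ for all $k\ge2$, and the dependence on $k$ was improved by F\"uredi and \"Ozkahya~\cite{FO17} and by Alon and Shikhelman~\cite{AS16}. The bound
\begin{equation}\label{eq:known}
\ex(n,K_r,C_{2k+1})=O(n^{1+1/k})
\end{equation}
in fact holds for every $r\ge3$ (see Gerbner, Methuku and Vizer~\cite{GMV19}). In this article, we ask when it can be attained.

\begin{question}[Main question]\label{que:main}
For which $r$ does $\ex(n,K_r,C_{2k+1})$ have order $n^{1+1/k}$?
\end{question}

For $k=2$, the answer follows from work of Conlon, Fox, Sudakov and Zhao~\cite{CFSZ21}. They developed a regularity method for graphs with few $4$-cycles and used it to show that a $C_5$-free graph has $o(n^{3/2})$ edge-disjoint triangles, so that it also has $o(n^{3/2})$ copies of $K_4$. Their argument relies on the fact that a $C_4$-free graph has no dense spots: in a partition into boundedly many parts, few edges lie between parts whose density is far above $n^{-1/2}$. No such statement is known for $C_{2k}$-free graphs with $k\ge 3$. Removal lemmas for longer odd cycles have since been proved by Pascadi~\cite{Pas} and Zhang~\cite{Zha}, but under additional hypotheses on the host graph. To our knowledge, the order of magnitude in \eqref{eq:known} has not been improved for any $k\ge3$ and $3\le r\le 2k$. Our main result is the following.

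\begin{theorem}\label{thm:cliques}
If $k\ge2$ and $r\ge k+2$, then $\ex(n,K_r,C_{2k+1})=o(n^{1+1/k})$.
\end{theorem}

The construction in Remark~\ref{rem:construction} shows that \eqref{eq:known} is tight for all $3\le r\le k+1$, provided that there are $n$-vertex graphs with $\Omega(n^{1+1/k})$ edges and no cycle of length at most $2k$. Erd\H{o}s's girth conjecture says that such graphs always exist, and generalized polygons supply them for $k=2,3,5$ (see~\cite{Ben66}). The answer to Question~\ref{que:main} is therefore $r\le k+1$, unconditionally for these three values of $k$ and subject to the girth conjecture for the others.

We deduce Theorem~\ref{thm:cliques} from a statement about triangles, the case $k=2$ of which is the result of~\cite{CFSZ21} quoted above.

\begin{theorem}\label{thm:triangles}
For each $k\ge2$, every $n$-vertex $C_{2k+1}$-free graph has $o(n^{1+1/k})$ edge-disjoint triangles. Equivalently, it can be made triangle-free by deleting $o(n^{1+1/k})$ edges.
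\end{theorem}

The proof builds on the ``islands and bridges'' method from a second paper of Conlon, Fox, Sudakov and Zhao~\cite{CFSZ22}. They observed that, when only a lower bound on a subgraph count is needed, any piece of the subgraph with bounded second moment (a \emph{connector}) may be truncated to a bounded function. Each remaining sparse piece (an \emph{island}) can then be replaced by an approximation in cut norm. We regard $C_{2k+1}$ as a single edge joined to a root vertex by two paths of length $k$, and we truncate the two paths. The difference is that our approximation of the edge need not be bounded, so there is no dense model to which a removal lemma could be applied. Instead, we resample the root. This only ever uses lower bounds on edge densities, so dense spots do no harm.

Question~\ref{que:main} is not considered in~\cite{CFSZ22}, but the following by-product of Theorem~\ref{thm:triangles} is left open in the concluding remarks of that paper. Recall that the \emph{girth} of a hypergraph is the length of its shortest Berge cycle. The corresponding statement for $k=1$ is the Ruzsa--Szemer\'edi theorem~\cite{RS78}, and the case $k=2$ is from~\cite{CFSZ21}.

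\begin{corollary}\label{cor:girth}
For $k\ge2$ and $r\ge3$, every $n$-vertex $r$-uniform hypergraph of girth greater than $2k+1$ has $o(n^{1+1/k})$ edges.
\end{corollary}

Our counting lemma also has an arithmetic application. Consider an equation
\begin{equation}\label{eq:equation}
a_1x_1+\dots+a_sx_s=0
\end{equation}
whose coefficients are nonzero integers with sum zero. Following Ruzsa~\cite{Ruz93}, its \emph{genus} is the largest $k$ for which the variables can be partitioned into $k$ blocks, each with coefficient sum zero. A solution is \emph{trivial} if, for each integer, the coefficients of the variables equal to that integer sum to zero. Ruzsa showed that a subset of $[N]$ with only trivial solutions has size $O(N^{1/k})$. The Bose--Chowla construction~\cite{BC62} attains this bound for $x_1+\dots+x_k=y_1+\dots+y_k$, for which the sets in question are the \emph{$B_k$-sets}. We show that one more variable makes a difference.

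\begin{theorem}\label{thm:equations}
Suppose that \eqref{eq:equation} has genus $k\ge2$ and that $s>2k$. Then every $B_k$-set $A\subseteq[N]$ with only trivial solutions to \eqref{eq:equation} has size $o(N^{1/k})$. If the $k$ blocks can be chosen so that each contains a coefficient $\pm1$, then $A$ need not be assumed to be a $B_k$-set.
\end{theorem}

For example, every subset of $[N]$ with only trivial solutions to
\[
x_1+\dots+x_{k+1}=y_1+\dots+y_{k-1}+2z
\]
has size $o(N^{1/k})$. Setting $k=1$ in this statement gives Roth's theorem. For $k=2$, stronger results are known~\cite{CFSZ21,Pre22}. See also Jing, Pohoata and Xu~\cite{JPX} for $K_{s,t}$-free sets and Tung~\cite{Tun} for recent work on linear equations in $B_k$-sets.

We end the introduction with the lower bound, a direct extension of the construction for triangles in~\cite{BG08,GL12}.

\begin{remark}\label{rem:construction}
Let $3\le r\le k+1$ and let $B$ be a bipartite graph with parts $S$ and $T$, at most $n/r$ vertices and no cycle of length at most $2k$. Replace each $s\in S$ by a clique $Q_s$ of order $r-1$, joined completely to the neighbors of $s$. The resulting graph has at most $n$ vertices and contains a copy of $K_r$ for each edge of $B$.

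Suppose that it contains a cycle $Z$ of length $2k+1$. Contracting the cliques maps $Z$ onto a connected subgraph of $B$ with at most $2k+1$ edges, which must be a tree. If this tree had two vertices in $S$, then some vertex of $T$ would separate them and so be a cut vertex of $Z$. Hence $Z$ meets only one clique $Q_s$. As $T$ is independent, $Z$ has length at most $2(r-1)\le 2k$, a contradiction.

Every graph has a bipartite subgraph with at least half of its edges. Thus $\ex(n,K_r,C_{2k+1})=\Omega(n^{1+1/k})$ whenever the girth conjecture holds for $k$.
\end{remark}

\section{Counting with a tame island}\label{sec:lemma}

Let $V$ be a finite set. Integrals over powers of $V$ denote averages, and the \emph{measure} of a subset is the proportion of points that it contains. The \emph{density} of a random pair $(\bx,\by)\in V^2$ is the function
\[
h(x,y)=\abs{V}^2\,\PP(\bx=x,\ \by=y).
\]
We borrow the next term from~\cite{CFSZ22}, where it refers to a similar upper bound on homomorphism counts.

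\begin{definition}
A function $h\colon V^2\to[0,\infty)$ is \emph{$(k,K)$-tame} if
\[
t(C_{2k},h):=\int\prod_{i=1}^k h(x_i,y_i)\,h(x_{i+1},y_i)\,dx\,dy\le K,
\]
where $x_{k+1}=x_1$. In particular, $h$ is $(1,K)$-tame if $\int h^2\le K$.
\end{definition}

Here is our counting lemma. The functions $f$ and $g$ are the connectors and $h$ is the island.

\begin{theorem}\label{thm:counting}
For every integer $k\ge1$ and every $K\ge1$, there exists $c>0$ such that the following holds. Let $(\bu,\bx,\by)$ be a random element of $V^3$, and let $f$, $g$ and $h$ be the densities of $(\bu,\bx)$, $(\bu,\by)$ and $(\bx,\by)$. Suppose that
\begin{enumerate}[(a)]
\item $f$ and $g$ are $(1,K)$-tame and
\item $h$ is $(k,K)$-tame.
\end{enumerate}
Then
\[
\int f(u,x)\,g(u,y)\,h(x,y)\,du\,dx\,dy\ge c.
\]
\end{theorem}

We abbreviate this integral to $\int fgh$.

\begin{example}
Let $(\bu,\bx,\by)$ be chosen uniformly from a family of $\epsilon n^2$ edge-disjoint triangles on $n$ vertices. All three densities are at most $1/\epsilon$, so the case $k=1$ says that the graph has $\Omega_\epsilon(n^3)$ triangles. This is the triangle removal lemma.
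\end{example}

\begin{example}
In a graph with degrees of order $n^{1/k}$, let $\bz\bx\by$ be a random triangle and let $\bu$ be the end of a random walk of length $k-1$ from $\bz$. Then $f$ and $g$ count walks of length $k$, while $\int fgh$ counts closed walks of length $2k+1$. The random experiment itself only produces degenerate closed walks, in which the walks from $\bu$ to $\bx$ and to $\by$ agree until the last step. The lemma multiplies their number by a factor of order $n^{1/k}$, which will be enough to force a cycle.
\end{example}

\begin{example}
A tame function may have dense spots. The polarity graph of order $q$, with its loops, has $q^2+q+1$ vertices, one eigenvalue $q+1$ and all other eigenvalues $\pm\sqrt q$. Take any balanced blow-up of it and let $h$ be the density of a uniformly random adjacent pair. Then
\[
t(C_4,h)=1+\frac{(q^2+q)q^2}{(q+1)^4}<2,
\]
although $h$ exceeds $q$ on every pair of parts where it is nonzero.
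\end{example}

\begin{example}\label{ex:cube}
Hypothesis (b) cannot be omitted. Let $m$ be a power of $2$, let $V=\{0,1\}^m$ and let $\iota\colon V\to[m]$ have fibers of equal size. Choose $\bu$ uniformly, choose $\bx$ uniformly subject to its coordinate $\iota(\bu)$ being $0$, and obtain $\by$ by changing that coordinate to $1$. Then $\int f^2=\int g^2=2$, but $\int fgh=4/m$.
\end{example}

The next two sections contain preparatory lemmas. The theorems are proved in Section~\ref{sec:proofs}.

\section{Controlling degrees and closed walks}\label{sec:trim}

We first pass from a large triangle packing to one with nearly regular degrees. We use the theorem of Bondy and Simonovits~\cite{BS74} that an $n$-vertex $C_{2k}$-free graph has at most $100kn^{1+1/k}$ edges. The reduction to $C_{2k}$-free bipartite graphs is standard (see~\cite{AS16,FO17}).

\begin{lemma}\label{lem:trim}
For every $k\ge2$ and $\epsilon>0$, there exists $D\ge1$ such that the following holds for all large $n$, where $d=n^{1/k}$. If an $n$-vertex $C_{2k+1}$-free graph has at least $\epsilon nd$ edge-disjoint triangles, then it has a spanning subgraph $G$ such that
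\begin{enumerate}[(a)]
\item $G$ is an edge-disjoint union of at least $nd/D$ triangles;
\item $G$ is an edge-disjoint union of three bipartite $C_{2k}$-free graphs;
\item every non-isolated vertex of $G$ has degree between $d/D$ and $Dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a random partition of the vertices into three classes, a triangle meets all three classes with probability $2/9$. We may therefore fix a partition and $\lceil\epsilon nd/5\rceil$ edge-disjoint triangles, each meeting all three classes. Call these triangles \emph{marked} and delete all edges outside them. The graph between any two classes is now $C_{2k}$-free. Indeed, given a $2k$-cycle there, we could replace one of its edges by the other two edges of its marked triangle to get a $(2k+1)$-cycle.

Let $\beta\in(0,1/2)$ be a small constant and let $B$ consist of the $b=\lceil\beta n\rceil$ vertices of largest degree. Split the other vertices into at most $1/\beta$ sets of size at most $b$. Every edge meeting $B$ lies in the union of $B$ with one of these sets, so the number of such edges is at most
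\[
\beta^{-1}\cdot3\cdot100k(2b)^{1+1/k}\le2400k\beta^{1/k}nd.
\]
Choose $\beta$ so that this is at most $\epsilon nd/10$, and delete the marked triangles that meet $B$. The original degree sum was at most $2\epsilon nd$, so all degrees are now at most $2\epsilon d/\beta$.

Finally, as long as some non-isolated vertex lies in fewer than $\epsilon d/20$ marked triangles, delete those triangles. At most $\epsilon nd/20$ triangles are lost in this way, so at least $\epsilon nd/20$ remain. The lemma follows with $D=\max\{1,2\epsilon/\beta,20/\epsilon\}$.
\end{proof}

Write $\hom(C_\ell,G)$ for the number of closed walks of length $\ell$ in $G$, that is, the sum of the $\ell$th powers of the adjacency eigenvalues. Part (a) of the next lemma is essentially due to Janzer~\cite{Jan23}, and part (b) is a variant of the same argument.

\begin{lemma}\label{lem:walks}
Let $k\ge2$ and let $G$ be an $n$-vertex graph with maximum degree at most $\Delta$.
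\begin{enumerate}[(a)]
\item If $G$ is bipartite and $C_{2k}$-free, then $\hom(C_{2k},G)\le(2k^2\Delta)^kn$.
\item If $G$ is $C_{2k+1}$-free, then $\hom(C_{2k+1},G)\le\binom{2k+1}{2}\Delta^{1-1/(2k)}\hom(C_{2k},G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_j(v)$ be the number of closed walks of length $j$ starting at $v$. By the spectral theorem, there is a real random variable $\lambda_v$ with $w_j(v)=\EE\lambda_v^j$ for all $j$. If $G$ is $C_\ell$-free, then every closed walk of length $\ell$ has the same vertex in two of its $\ell$ positions. For a given pair of positions $j$ steps apart, where $1\le j\le\ell-1$, the number of such walks is $\sum_v w_j(v)w_{\ell-j}(v)$.

In (a), only even $j$ contribute. For these, H\"older's inequality gives
\[
w_j(v)w_{2k-j}(v)\le w_2(v)w_{2k-2}(v)\le\Delta w_{2k-2}(v).
\]
Summing, and then applying H\"older's inequality to the eigenvalues, we get
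\[
\hom(C_{2k},G)\le2k^2\Delta\hom(C_{2k-2},G)\le2k^2\Delta n^{1/k}\hom(C_{2k},G)^{1-1/k},
\]
which rearranges to the required bound.

In (b), both $j$ and $2k+1-j$ are at most $2k$. Since $w_{2k}(v)\le\Delta^{2k-1}$, we have
\[
w_j(v)w_{2k+1-j}(v)\le w_{2k}(v)^{(2k+1)/(2k)}\le\Delta^{1-1/(2k)}w_{2k}(v).
\]
Summing over $v$ and over pairs of positions completes the proof.
\end{proof}

\section{Notation and weak regularity}\label{sec:regularity}

The \emph{cut norm} of $h\colon V^2\to\RR$ is
\[
\norm{h}_\square=\sup_{\alpha,\beta\colon V\to[0,1]}\abs{\int h(x,y)\alpha(x)\beta(y)\,dx\,dy}.
\]
It is at most $\norm{h}_1$, and also at most the $L^2$ operator norm of the integral operator with kernel $h$. For a partition $\cP$ of $V$, let $h_\cP$ be obtained by averaging $h$ over each product of two parts. Since the averaging can be moved onto $\alpha$ and $\beta$, we have $\norm{h_\cP}_\square\le\norm{h}_\square$.

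Tame functions satisfy the conclusion of the Frieze--Kannan weak regularity lemma~\cite{FK99}, with no pairs of parts discarded. The proof is the usual spectral one. Closely related regularity lemmas in terms of Schatten norms appear in~\cite{Pas}.

\begin{lemma}\label{lem:regularity}
For all $k,K\ge1$ and $\eta\in(0,1)$, there exists $M=M(k,K,\eta)$ such that, for every $(k,K)$-tame function $h$, there is a partition $\cP$ of $V$ into at most $M$ parts with $\norm{h-h_\cQ}_\square\le\eta$ for every refinement $\cQ$ of $\cP$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $h(x,y)=\sum_j\sigma_j\phi_j(x)\psi_j(y)$, where $(\phi_j)$ and $(\psi_j)$ are orthonormal in $L^2(V)$. Then $\sum_j\sigma_j^{2k}=t(C_{2k},h)\le K$. Let $\tau=\eta/4$ and $J=\{j:\sigma_j>\tau\}$. We have $\abs{J}\le K\tau^{-2k}$ and $\sigma_j\le K$ for all $j$. The sum of the terms with $j\notin J$ has operator norm, and hence cut norm, at most $\tau$.

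Let $\gamma=\tau^{2k+1}/(4K^2)$. Given $\phi$ with $\norm{\phi}_2=1$, define $\phi'$ to be $0$ where $\abs{\phi}>1/\gamma$, and elsewhere round $\phi$ towards zero to a multiple of $\gamma$. Then $\phi'$ takes at most $2\gamma^{-2}+1$ values, $\abs{\phi'}\le\abs{\phi}$ and $\norm{\phi-\phi'}_1\le2\gamma$. The function
\[
h'(x,y)=\sum_{j\in J}\sigma_j\phi_j'(x)\psi_j'(y)
\]
therefore satisfies $\norm{h-h'}_\square\le\tau+4\gamma K\abs{J}\le2\tau$.

Let $\cP$ be the partition into common level sets of the functions $\phi_j'$ and $\psi_j'$ with $j\in J$. Its size is bounded in terms of $k$, $K$ and $\eta$. If $\cQ$ refines $\cP$, then $h'_\cQ=h'$, so
\[
\norm{h-h_\cQ}_\square\le\norm{h-h'}_\square+\norm{(h'-h)_\cQ}_\square\le4\tau=\eta.\qedhere
\]
\end{proof}

\section{Proofs of the counting lemma and its applications}\label{sec:proofs}

Steps I and IV below adapt the truncation and island-swapping argument of~\cite{CFSZ22}. The use of a coarse and a fine partition in Step II goes back to the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS00}.

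\begin{proof}[Proof of Theorem~\ref{thm:counting} (counting with a tame island)]
Let $\theta=1/(400K)$. If a random pair has a $(1,K)$-tame density and $E\subseteq V^2$ has measure at most $\theta$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:transfer}
\PP(\text{the pair lies in }E)\le\sqrt{K\theta}=\tfrac1{20}.
\end{equation}

\medskip
\emph{Step I. Truncating the connectors.}
\medskip

Let $a$ and $b$ be the indicator functions of the sets $\{f\ge1/20\}$ and $\{g\ge1/20\}$. Then
\begin{equation}\label{eq:truncate}
\int fgh\ge\frac1{400}\int a(u,x)\,b(u,y)\,h(x,y)\,du\,dx\,dy.
\end{equation}
Moreover,
\begin{equation}\label{eq:support}
\PP(a(\bu,\bx)=0)=\int f\cdot1_{f<1/20}\le\tfrac1{20},
\end{equation}
and similarly $\PP(b(\bu,\by)=0)\le1/20$.

\medskip
\emph{Step II. Choosing two partitions.}
\medskip

Starting from $M_0=1$, define
\[
L_i=(4/\theta+1)^{2M_i},\qquad\eta_i=\frac{\theta^3}{16L_i},\qquad M_{i+1}=M_i\cdot M(k,K,\eta_i).
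\]
These numbers depend only on $k$, $K$ and $i$. Let $\cP_0=\{V\}$, and let $\cP_{i+1}$ be the common refinement of $\cP_i$ and the partition given by Lemma~\ref{lem:regularity} with $\eta=\eta_i$. Then $\cP_i$ has at most $M_i$ parts and
\begin{equation}\label{eq:regular}
\norm{h-h_{\cP_{i+1}}}_\square\le\eta_i.
\end{equation}

Let $a_i(u,x)$ be the average of $a(u,\cdot)$ over the part of $\cP_i$ containing $x$, and define $b_i$ in the same way from $b$. By orthogonality, $\norm{a_{i+1}-a_i}_2^2=\norm{a_{i+1}}_2^2-\norm{a_i}_2^2$, so these quantities sum to at most $1$. The same holds for $b$. Hence there is some $i\le32/\theta^3$ with
\begin{equation}\label{eq:energy}
\norm{a_{i+1}-a_i}_2^2+\norm{b_{i+1}-b_i}_2^2\le\theta^3/16.
\end{equation}
Fix this $i$.

\medskip
\emph{Step III. Resampling the root.}
\medskip

Put $u$ and $u'$ in the same \emph{class} if, for every $x\in V$,
\[
\lfloor4a_i(u,x)/\theta\rfloor=\lfloor4a_i(u',x)/\theta\rfloor
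\quad\text{and}\quad
\lfloor4b_i(u,x)/\theta\rfloor=\lfloor4b_i(u',x)/\theta\rfloor.
\]
Since $a_i(u,\cdot)$ and $b_i(u,\cdot)$ take values in $[0,1]$ and are constant on the parts of $\cP_i$, there are at most $L_i$ classes. Call a class \emph{small} if its measure is less than $\theta/L_i$. The small classes have total measure at most $\theta$.

Given $(\bu,\bx,\by)$, choose $\bu'$ uniformly from the class of $\bu$. The density of $(\bu',\bx)$ is obtained from $f$ by averaging over classes in the first variable, so it is $(1,K)$-tame by convexity. So is the density of $(\bu',\by)$.

We claim that each of the following events has probability at most $1/20$:
\begin{enumerate}[(i)]
\item $a(\bu,\bx)=0$;
\item $a(\bu,\bx)=1$ and $a_i(\bu,\bx)<\theta$;
\item $\abs{a_{i+1}(\bu',\bx)-a_i(\bu',\bx)}>\theta/4$;
\item $\bu$ lies in a small class.
\end{enumerate}
For (i), this is \eqref{eq:support}. For the others, it suffices by \eqref{eq:transfer} to check that the relevant subset of $V^2$ has measure at most $\theta$. In (ii), its measure is $\int a1_{a_i<\theta}=\int a_i1_{a_i<\theta}\le\theta$. In (iii), the bound follows from \eqref{eq:energy} and Markov's inequality, and in (iv) it was noted above. The analogues of (i)--(iii) for $b$ and $\by$ satisfy the same bound.

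With probability at least $1/2$, none of these seven events occurs. In that case $\bu'$ is not in a small class and
\[
a_{i+1}(\bu',\bx)\ge a_i(\bu',\bx)-\theta/4\ge a_i(\bu,\bx)-\theta/2\ge\theta/2,
\]
and likewise $b_{i+1}(\bu',\by)\ge\theta/2$. Therefore
\[
\EE\bigl[a_{i+1}(\bu',\bx)\,b_{i+1}(\bu',\by)\,1_{\bu'\text{ is not in a small class}}\bigr]\ge\theta^2/8.
\]
On the other hand, if $u$ lies in a class $C$ that is not small, then
\[
\PP(\bu'=u,\ \bx=x,\ \by=y)\le\frac{\PP(\bx=x,\ \by=y)}{\abs{C}}\le\frac{L_i}{\theta}\cdot\frac{h(x,y)}{\abs{V}^3}.
\]
Together, the last two inequalities give
\begin{equation}\label{eq:coarse}
\int a_{i+1}(u,x)\,b_{i+1}(u,y)\,h(x,y)\,du\,dx\,dy\ge\frac{\theta^3}{8L_i}=2\eta_i.
\end{equation}

\medskip
\emph{Step IV. Swapping the island.}
\medskip

Moving the averaging from $a$ and $b$ onto $h$, we see that the left side of \eqref{eq:coarse} equals
\[
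\int a(u,x)\,b(u,y)\,h_{\cP_{i+1}}(x,y)\,du\,dx\,dy.
\]
For each fixed $u$, the functions $a(u,\cdot)$ and $b(u,\cdot)$ take values in $[0,1]$. By \eqref{eq:regular}, replacing $h_{\cP_{i+1}}$ by $h$ therefore changes this integral by at most $\eta_i$. It follows from \eqref{eq:truncate} that $\int fgh\ge\eta_i/400$. We may take $c$ to be the minimum of $\eta_j/400$ over $0\le j\le32/\theta^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles} (edge-disjoint triangles)]
The two statements are equivalent, since every triangle shares an edge with some member of a maximal edge-disjoint family. Suppose that, for some $\epsilon>0$ and arbitrarily large $n$, there is an $n$-vertex $C_{2k+1}$-free graph with at least $\epsilon nd$ edge-disjoint triangles, where $d=n^{1/k}$. Let $G$ and $D$ be given by Lemma~\ref{lem:trim}. Write $V$ for the vertex set of $G$, $A$ for its adjacency matrix and $m\ge nd/D$ for the number of triangles in its decomposition. Implied constants below depend only on $k$ and $\epsilon$.

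The quantity $\hom(C_{2k},G)^{1/(2k)}$ is the Schatten $2k$-norm of $A$. By the triangle inequality for this norm and Lemma~\ref{lem:walks}(a), applied to the three bipartite graphs making up $G$,
\begin{equation}\label{eq:even}
\hom(C_{2k},G)\le3^{2k}(2k^2Dd)^kn=O(n^2).
\end{equation}
Lemma~\ref{lem:walks}(b) then gives
\begin{equation}\label{eq:odd}
\hom(C_{2k+1},G)=O\bigl(n^2d^{1-1/(2k)}\bigr).
\end{equation}

Choose one of the $m$ triangles uniformly and list its vertices in a uniformly random order as $\bz,\bx,\by$. Let $\bu$ be the end of a simple random walk of length $k-1$ in $G$ starting from $\bz$. Define $f$, $g$ and $h$ as in Theorem~\ref{thm:counting}. Each of $(\bx,\by)$, $(\bz,\bx)$ and $(\bz,\by)$ is a uniformly random oriented edge, and each step of the walk has probability at most $D/d$. Since $d^k=n$, we have the pointwise bounds
\[
h=\frac{n^2}{6m}A\le\frac{Dn}{d}A
\qquad\text{and}\qquad
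f=g\le\frac{Dn}{d}\Bigl(\frac Dd\Bigr)^{k-1}A^k=D^kA^k,
\]
where $A^k$ is the matrix power. Hence each of $\int f^2$, $\int g^2$ and $t(C_{2k},h)$ is at most $D^{2k}\hom(C_{2k},G)/n^2$, which is $O(1)$ by \eqref{eq:even}. By Theorem~\ref{thm:counting}, $\int fgh$ is bounded below by a positive constant. But \eqref{eq:odd} shows that
\[
\int fgh\le\frac{D^{2k+1}\hom(C_{2k+1},G)}{n^2d}=O\bigl(d^{-1/(2k)}\bigr),
\]
a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques} (cliques)]
Let $G$ be an $n$-vertex $C_{2k+1}$-free graph. Call an edge \emph{light} if it lies in at most $2k$ triangles and \emph{heavy} otherwise. Call a triangle light if all of its edges are light. A light triangle shares an edge with at most $6k$ other triangles, so we can greedily select an edge-disjoint family containing at least a $1/(6k+1)$ fraction of the light triangles. By Theorem~\ref{thm:triangles}, there are $o(n^{1+1/k})$ light triangles. Each lies in at most $2^{2k}$ copies of $K_r$. It therefore suffices to show that every copy of $K_{k+2}$ contains a light triangle.

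Suppose that some copy $Q$ does not. Let $P$ be a longest path of heavy edges in $Q$ and let $v$ be an end of $P$. Every vertex of $Q$ outside $P$ is joined to $v$ by a light edge, so any two such vertices are joined by a heavy edge. Thus $Q$ is covered by at most two disjoint paths of heavy edges, and it has a spanning cycle with at least $k$ heavy edges. One at a time, replace $k-1$ of these edges by paths of length two through new vertices. This is possible because at most $2k$ vertices have been used before each replacement, while the ends of a heavy edge have at least $2k+1$ common neighbors. The result is a cycle of length $(k+2)+(k-1)=2k+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth} (hypergraphs of large girth)]
Place a triangle inside each hyperedge and let $G$ be the union of these triangles. They are edge-disjoint, since there is no Berge cycle of length $2$. A $(2k+1)$-cycle in $G$ would use at most two edges from each triangle, and two such edges would be consecutive. Merging these pairs would give a Berge cycle of length between $k+1$ and $2k+1$. Hence $G$ is $C_{2k+1}$-free and Theorem~\ref{thm:triangles} applies.
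\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equations} (linear equations)]
Suppose that $\abs{A}\ge\epsilon N^{1/k}$ with $N$ large. Implied constants below depend only on $\epsilon$ and the equation. A trivial solution uses at most $k$ distinct values, so \eqref{eq:equation} has $O(\abs{A}^k)$ solutions in $A$. The same bound holds for any equation obtained from it by identifying variables.

We also have $O(\abs{A}^k)$ solutions in $A$ to
\begin{equation}\label{eq:Bk}
x_1+\dots+x_k=y_1+\dots+y_k.
\end{equation}
This is immediate if $A$ is a $B_k$-set. If instead each block contains a variable with coefficient $\pm1$, then identifying the other variables within each block turns \eqref{eq:equation} into \eqref{eq:Bk}.

Fix a partition of the variables into $k$ blocks with coefficient sum zero. Since $k$ is maximal, no nonempty proper subset of a block has coefficient sum zero. Since $s>2k$, some block has at least three variables. Split this block into three nonempty groups and each other block into two, and identify the variables within each group. We obtain an equation
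\begin{equation}\label{eq:merged}
\alpha t_1+\beta t_2+\gamma t_3+\sum_{j=1}^{k-1}b_j(v_j-v_j')=0
\end{equation}
with nonzero coefficients and $\alpha+\beta+\gamma=0$.

Let $L=\sum_i\abs{a_i}$ and choose a prime $p$ with $LN<p\le2LN$. For variables in $[N]$, each of \eqref{eq:Bk} and \eqref{eq:merged} holds modulo $p$ exactly when it holds in $\ZZ$. Let $V=\ZZ/p\ZZ$. Choose $\bu\in V$ and $\bm t,\bm v_1,\dots,\bm v_{k-1}\in A$ uniformly and independently, and set
\[
\bz=\bu+\sum_jb_j\bm v_j,\qquad\bx=\bz+\alpha\bm t,\qquad\by=\bz-\gamma\bm t,
\]
so that $\by-\bx=\beta\bm t$. Define $f$, $g$ and $h$ as in Theorem~\ref{thm:counting}.

Each of $\int f^2$, $\int g^2$ and $t(C_{2k},h)$ equals $p\abs{A}^{-2k}$ times a number of solutions in $A$. The relevant equations are, respectively, \eqref{eq:merged} with $t_2=t_3$, \eqref{eq:merged} with $t_1=t_2$, and \eqref{eq:Bk}. All three quantities are therefore $O(p\abs{A}^{-k})=O(1)$, and Theorem~\ref{thm:counting} bounds $\int fgh$ below by a positive constant. However, $\int fgh$ equals $p\abs{A}^{-2k-1}$ times the number of solutions to \eqref{eq:merged} in $A$. It is thus $O(1/\abs{A})$, a contradiction for large $N$.
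\end{proof}

\section{Concluding remarks}

We close with three directions in which our results are incomplete.

\subsection*{The true order of magnitude}
The constant in Theorem~\ref{thm:counting} has a tower-type dependence on $K$, so the savings in our theorems are very small. For $k+2\le r\le2k$, we do not know whether $\ex(n,K_r,C_{2k+1})$ is $n^{1+1/k-o(1)}$ or is smaller by a power of $n$. The analogous question for edge-disjoint triangles in $C_5$-free graphs was raised in~\cite{CFSZ21}.

\subsection*{Removal lemmas}
We have not proved a $C_{2k+1}$-removal lemma in $C_{2k}$-free graphs, which is the subject of~\cite[Problem 4.7]{Con} when $k=3$. To apply Theorem~\ref{thm:counting}, one needs a random closed walk in which the root and each end of the opposite edge are spread over a positive proportion of all pairs. A random triangle with a tail of length $k-1$ has this property. A random member of a family of $\Theta(n^{1+1/k})$ edge-disjoint $(2k+1)$-cycles does not.

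\subsection*{Islands that are not tame}
Is Ruzsa's bound $O(N^{1/k})$ improvable to $o(N^{1/k})$ for every equation of genus $k$ in more than $2k$ variables? In the proof of Theorem~\ref{thm:equations}, both connectors are tame for any such equation, and the extra hypotheses are used only to make the island tame. Example~\ref{ex:cube} shows that the counting lemma fails without some assumption on the island, so a positive answer would have to make further use of the additive structure.

\end{document}
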